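\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}{\mathop{}\!\mathrm d}

\title{Identifying Complexity from Response Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper asks how much of a decision problem can be recovered from the time taken to solve it. A decision-maker observes Brownian evidence with unknown drift and stops optimally. The prior, the payoffs, and the cost of time are unknown to the analyst and have no parametric form. We prove that the joint distribution of choices and response times in a single condition identifies the entire prior, and hence problem complexity, together with both stopping thresholds. With a constant cost it also identifies payoffs and accuracy, although the correct answer is never observed. Response times suffice on their own in symmetric problems, and in any problem for all but at most one level of a subsidy. Outside that one level, identification from choices and response times also survives an independent non-decision time of arbitrary distribution. The argument has two parts: optimal thresholds are real-analytic, and in a drift-diffusion model with analytic thresholds, drift variability and threshold dynamics cannot mimic each other.
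\end{abstract}

\section{Introduction}

To learn what makes a choice difficult, one needs a way of measuring difficulty. Error rates serve when the analyst knows the right answer, but for most economic choices the right answer depends on preferences that are not observed. Response times can be recorded in almost any setting, which makes them the natural alternative.

Gon\c{c}alves (2024) shows why they are hard to interpret. In the two-state sequential sampling model, a decision-maker who recognises a harder problem learns more slowly but also settles for less evidence, and expected response time first rises and then falls with complexity. That paper therefore proposes to rank problems by how strongly choices respond to a subsidy. Beyond two states the inference looks harder still. Complexity is then described by a whole distribution of drift rates, payoffs by a whole function, and the stopping rule by two thresholds that move over time.

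A closely related difficulty is familiar in psychology. Slow errors and the shape of response-time distributions can be attributed either to variation in the drift across trials or to collapsing thresholds. Comparisons of the two explanations rely on functional forms, and how much the model says without them is disputed.\footnote{Drift variability goes back to Ratcliff (1978). On collapsing thresholds, see Drugowitsch et al.\ (2012), Hawkins et al.\ (2015), and Fudenberg, Strack, and Strzalecki (2018). On the role of functional forms, see Jones and Dzhafarov (2014) and the reply by Smith, Ratcliff, and McKoon (2014).} Existing nonparametric results shut down one of the two channels: the drift is deterministic in Fudenberg et al.\ (2020), and the thresholds are constant in Echenique et al.\ (2026). Can the two be told apart when both are unknown? And do response times reveal complexity when the decision-maker adapts to it?

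In this paper, we answer both questions affirmatively. There are three main results.

First, we consider thresholds that are exogenous and real-analytic in time. Theorem~\ref{thm:exog} shows that one joint distribution of choices and response times determines both thresholds and the entire distribution of the drift, up to an unavoidable normalisation. If the two thresholds start at different distances from the initial evidence, then either the choices can be discarded, or the response times can be contaminated by an independent delay of unknown distribution.

Second, we show that analyticity follows from optimality. Theorem~\ref{thm:analytic} establishes that optimal thresholds are real-analytic for every sub-Gaussian prior and every monotone payoff function with a matching tail bound. Neither needs to be smooth or symmetric.

Third, we identify the decision problem itself. By Theorem~\ref{thm:main}, behaviour reveals the prior even if payoffs and the cost of time are unknown. If the cost is constant, it also reveals payoffs in units of time, and therefore how often the decision-maker errs and how costly the errors are. The measure of complexity so obtained is cardinal and requires no comparison across problems. Subsidies keep a role: in a symmetric problem, any small non-zero subsidy makes the inference robust to non-decision time.

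Section~\ref{sec:setup} describes the model. Sections~\ref{sec:exog} and~\ref{sec:opt} treat exogenous and optimal stopping, and Section~\ref{sec:subsidy} discusses subsidies and the limits of the results. Section~\ref{sec:final} concludes. Proofs are in Appendix~\ref{app:proofs}, and three technical lemmas are in Appendix~\ref{app:lemmas}.

\section{Setup and Problem Complexity}\label{sec:setup}

\subsection{Setup}

\paragraph{Evidence.} There are two alternatives, $+$ and $-$. The decision-maker observes $X_t=\theta t+B_t$, where $B$ is a standard Brownian motion and the drift $\theta\sim\nu$ is independent of $B$. Unit volatility is a choice of units. Throughout, $\nu$ is sub-Gaussian: $\int e^{\varepsilon\theta^2}\diff\nu<\infty$ for some $\varepsilon>0$. This includes all normal and all bounded distributions.

\paragraph{Stopping Rules.} Given thresholds $b_+,b_-$, the response time is
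\[
\tau:=\inf\{t\ge0: X_t\notin(-b_-(t),b_+(t))\},
\]
and the choice $\alpha$ is $+$ or $-$ according to whether $X$ exits above or below. An \emph{analytic model} consists of $\nu$, a horizon $T\in(0,\infty]$, and thresholds that are real-analytic at every point of $[0,T)$, such that $b_\pm(0)>0$, $b_++b_->0$ on $[0,T)$, and $\tau<T$ almost surely. A finite horizon accommodates thresholds that meet. The model is \emph{balanced} if $b_+(0)=b_-(0)$ and \emph{unbalanced} otherwise.

\paragraph{Decision Problems.} A \emph{problem} is a triple $(\nu,w,c)$, where $w(\theta)$ is the payoff of $+$ minus the payoff of $-$, and $c(t)$ is the flow cost of time. We assume:
\begin{enumerate}
\item[(A1)] $w$ is non-decreasing, $\nu(w>0)>0$, $\nu(w<0)>0$, and $\int(1+|w|)e^{\varepsilon\theta^2}\diff\nu<\infty$ for some $\varepsilon>0$;
\item[(A2)] $c$ is real-analytic on $[0,\infty)$, $\inf c>0$, and $\sup c'/c<\infty$.
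\end{enumerate}
With $y^+:=\max\{y,0\}$, the decision-maker uses the earliest stopping time that maximises
\[
\E\Big[\E[w(\theta)\mid\mathcal F^X_\tau]^+-\int_0^\tau c(t)\diff t\Big].
\]
The decision-maker \emph{deliberates} if this stopping time is positive. A problem is \emph{symmetric} if $\nu$ is symmetric about zero and $w$ is odd.

The baseline model of Gon\c{c}alves (2024) has a two-point prior. That of Fudenberg, Strack, and Strzalecki (2018) has a normal prior and linear $w$. Perceptual tasks of uncertain difficulty have $w$ proportional to the sign of $\theta$.

\subsection{Problem Complexity and Data}

\paragraph{Complexity.} The distribution $\nu$ describes how fast evidence separates the states, and we take it as the full description of problem complexity. A scalar summary is $\kappa:=\operatorname{Var}(\theta)^{-1/2}$. When $\theta=\pm1/\kappa$ with equal probability, this is the noise-to-signal ratio used by Gon\c{c}alves (2024).

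\paragraph{Data.} The analyst observes the distribution of behaviour across independent trials of one model, and sees neither $\theta$ nor $X$. The recorded time may be $\tau+N$, where the \emph{non-decision time} $N$ is any finite non-negative random variable independent of $(\theta,B)$.

\paragraph{Normalisations.} A \emph{translation} replaces $\theta$ by $\theta+a$ and $b_\pm(t)$ by $b_\pm(t)\pm at$; in a problem, it also replaces $w$ by $w(\cdot-a)$. This adds a known trend to the evidence and leaves information, behaviour, and $\kappa$ unchanged. A \emph{relabelling} exchanges the names of the alternatives: it replaces $\theta$ by $-\theta$, swaps $b_+$ and $b_-$, and replaces $w$ by $-w(-\,\cdot)$. No data can detect a translation, and response times alone cannot detect a relabelling.

\section{Identification under Exogenous Stopping}\label{sec:exog}

We first leave aside where the thresholds come from. The decision-maker need not optimise or hold correct beliefs, and $\nu$ is simply the distribution of the drift across trials.

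\subsection{Separating the Drift from the Thresholds}

\begin{theorem}\label{thm:exog}
Consider two analytic models, the second marked by tildes.
\begin{enumerate}
\item[(1)] If $(\alpha,\tau)$ and $(\tilde\alpha,\tilde\tau)$ have the same law, the models coincide up to a translation.
\item[(2)] If the first model is unbalanced and $\tau$ and $\tilde\tau$ have the same law, the models coincide up to a translation and a relabelling.
\item[(3)] If the first model is unbalanced and $(\alpha,\tau+N)$ and $(\tilde\alpha,\tilde\tau+\tilde N)$ have the same law for some non-decision times $N,\tilde N$, the models coincide up to a translation, and $N$ and $\tilde N$ have the same law.
\end{enumerate}
\end{theorem}

When $b_+=b_-$, the law of $\tau$ is unchanged if $\nu$ is symmetrised, and the choice is then a fair coin independent of $\tau$. A non-zero translation destroys the equality $b_+=b_-$. Part (1) therefore gives the following.

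\begin{corollary}\label{cor:sym}
Among analytic models with $b_+=b_-$, the law of $\tau$ determines the threshold and the law of $|\theta|$.
\end{corollary}

The theorem covers constant, linear, exponential, hyperbolic, and logistic thresholds, and the analyst need not know which family, if any, generated the data. It may seem to recover too much, since in part (2) one function determines three. The explanation is that a response-time density is a sum of many components, and analyticity makes each of them observable.

The first component counts paths that reach a given threshold, ignoring the other. The second subtracts those that visited the other threshold beforehand, the third corrects this subtraction, and so on. A component that requires travelling a total distance $m$ has size roughly $e^{-m^2/2t}$ for small $t$. Ordinarily, a tiny change in the first component could absorb all the later ones. With analytic thresholds it cannot: each component extends to a sector of complex times wider than a half-plane, and on such a sector a bounded correction that is exponentially small must vanish.

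Once the components are separated, the drift can be removed. It multiplies all components that end at the same threshold by the same likelihood ratio, so their quotients depend on the thresholds alone. These quotients determine the Taylor coefficients of the thresholds one at a time. The likelihood ratio then determines $\nu$.\footnote{Alternating sums over successive crossings are classical for linear thresholds (Anderson 1960), and Ferebee (1983) gives asymptotic expansions of one-sided passage densities. Recovering the Taylor coefficients of an analytic boundary from paths that bounce across a domain is an idea from inverse spectral geometry; see Zelditch (2009).}

\subsection{Identification in Related Models}

\paragraph{Deterministic Drift or Constant Thresholds.} Fudenberg et al.\ (2020) identify a non-zero deterministic drift and a symmetric threshold, which need not be analytic. Their argument uses the fact that the log-odds of the choice at time $t$ are proportional to the threshold, and this fails when the drift is random. Echenique et al.\ (2026) allow a random drift with a constant symmetric threshold. They estimate the threshold from the frequency of very fast responses, and then the mean drift. We read $b_\pm(0)$ from the data in the same way.\footnote{In duration analysis, hitting-time models with a single constant threshold and unobserved heterogeneity are identified from covariates or repeated spells; see Abbring (2012) and Alvarez, Borovi\v{c}kov\'a, and Shimer (2024).}

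\paragraph{Unrestricted Thresholds.} Some restriction on thresholds is indispensable. Let $\theta=\pm1/\kappa$ with equal probability, so that $|X|$ is a reflected diffusion with bounded drift. The existence theorem for the inverse first-passage problem (Anulova 1980; Klump and Savov 2023) implies that every law on $(0,\infty)$ is the law of $\tau$ for some lower semicontinuous symmetric threshold. Symmetric data are then compatible with every value of $\kappa$.

\section{Identification under Optimal Stopping}\label{sec:opt}

For exogenous rules, analyticity is an assumption. We now show that an optimising decision-maker satisfies it automatically.

\subsection{Regularity of Optimal Stopping}

\begin{theorem}\label{thm:analytic}
In every problem, the earliest optimal stopping time is the first exit time of $X$ from an interval $(-b_-(t),b_+(t))$, where $b_\pm$ are finite and real-analytic on $[0,\infty)$ and $b_++b_->0$. If the decision-maker deliberates, the problem generates an analytic model with $T=\infty$.
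\end{theorem}

The prior may have atoms and $w$ may jump, because both enter the stopping problem only through Gaussian integrals. The tail condition allows the problem to be started slightly before time zero, which gives analyticity at zero itself. Convexity of the value function makes the thresholds Lipschitz. Their velocities then solve an integral equation that can also be solved in complex time.\footnote{Ekstr\"om and Vaicenavicius (2015) obtain continuous thresholds for general priors under a zero-one loss, and Fudenberg, Strack, and Strzalecki (2018) obtain Lipschitz thresholds for the normal prior. Our proof adapts tools from free-boundary theory: barrier and monotonicity arguments in the tradition of Caffarelli (1977), and the integral equations of the Stefan problem (Friedman 1964, Ch.~8). Friedman (1976) proves analyticity of the free boundary in that problem.}

\subsection{Recovering the Problem}

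\begin{theorem}\label{thm:main}
Let $(\nu,w,c)$ and $(\tilde\nu,\tilde w,\tilde c)$ be problems in which the decision-maker deliberates. Suppose that one of the following holds:
\begin{enumerate}
\item[(1)] $(\alpha,\tau)$ and $(\tilde\alpha,\tilde\tau)$ have the same law;
\item[(2)] $\tau$ and $\tilde\tau$ have the same law, and either the first problem is unbalanced or both are symmetric;
\item[(3)] the first problem is unbalanced, and $(\alpha,\tau+N)$ and $(\tilde\alpha,\tilde\tau+\tilde N)$ have the same law for some non-decision times $N,\tilde N$.
\end{enumerate}
Then, after a translation, and possibly a relabelling in case (2), $\tilde\nu=\nu$ and $\tilde b_\pm=b_\pm$. In particular, $\tilde\kappa=\kappa$. If moreover $\tilde c=\lambda c$ for a constant $\lambda$, as when both costs are constant, then $\tilde w=\lambda w$ $\nu$-almost surely.
\end{theorem}

\begin{corollary}\label{cor:accuracy}
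Among symmetric problems with a constant cost, the law of the response time determines the prior $\nu$, the payoffs $w/c$, the accuracy $\Prob(\alpha w(\theta)\ge0)$, and the expected loss from mistakes in units of time, $\E[|w(\theta)|\mathbf 1_{\{\alpha w(\theta)<0\}}]/c$.
\end{corollary}

An easy and a hard symmetric problem can thus share their expected response time, as Gon\c{c}alves (2024) shows, but never their distribution of response times. No change in stakes or in the cost of time can disguise one as the other.

\subsection{Measuring Complexity in Related Models}

\paragraph{Static Measures.} Chambers et al.\ (2026) show that, for general information structures, choice randomness and confidence need not reveal how well a problem is understood. Corollary~\ref{cor:accuracy} shows that under optimal Brownian sampling the timing of choices reveals the expected loss exactly.

\paragraph{Ability.} In the effort model of Gon\c{c}alves (2024), ability rescales the drift. What Theorem~\ref{thm:main} identifies there is the complexity of the problem for the decision-maker at hand. Applied to two people facing the same problem with the same effort-cost function, it identifies their relative ability.

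\section{Subsidies and Balanced Problems}\label{sec:subsidy}

\subsection{The Role of Subsidies}

The conclusions that assume imbalance can fail without it, even in the two-state model.

\begin{proposition}\label{prop:examples}
Among balanced problems with two states and a constant cost, (1) there are problems with different $\kappa$ and the same law of $\tau$; and (2) there are symmetric problems with different $\kappa$ and, for suitable non-decision times, the same law of $(\alpha,\tau+N)$.
\end{proposition}

The analyst can easily avoid this case. A subsidy $s\in\R$ to alternative $+$ replaces $w$ by $w+s$ and leaves $\nu$ unchanged.

\begin{proposition}\label{prop:subsidy}
Fix a problem. Among the subsidies at which the decision-maker deliberates, at most one leads to a balanced model. In a symmetric problem, the decision-maker deliberates at all sufficiently small subsidies, and the balanced one is $s=0$.
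\end{proposition}

A single subsidised condition therefore suffices, with no unsubsidised control. By making one alternative quicker to reach, the subsidy allows deliberation to be separated from a delay common to both responses.

\subsection{Scope and Limitations}

\paragraph{Identification and Estimation.} Our results concern population distributions, and we prove no rate of estimation. The proofs use rare fast responses and analytic continuation, so they should not be read as an estimator. Distinct models may be close statistically.\footnote{Hadian Rasanan et al.\ (2025) discuss the difficulty of recovering collapsing thresholds in practice and use outside information on non-decision time to address it.} What the theorems exclude is exact mimicry, within or across parametric families.

\paragraph{Maintained Assumptions.} There are two alternatives, and the starting point and thresholds are the same on every trial. Non-decision time does not depend on the state or the choice. Exogenous thresholds that are not analytic at zero, such as Weibull forms with a fractional shape parameter, are not covered.

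\section{Final Remarks}\label{sec:final}

Optimal adjustment to complexity makes average response time an ambiguous signal. It also disciplines the stopping rule enough for the distribution of response times to reveal the problem. Two questions seem especially worth pursuing. Which features of the prior can be estimated at useful rates? And does identification extend to several alternatives, where the thresholds become surfaces?

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abbring, J. (2012). Mixed hitting-time models. \emph{Econometrica} 80.

Alvarez, F., K. Borovi\v{c}kov\'a, and R. Shimer (2024). Decomposing duration dependence in a stopping time model. \emph{Review of Economic Studies} 91.

Anderson, T. W. (1960). A modification of the sequential probability ratio test to reduce the sample size. \emph{Annals of Mathematical Statistics} 31.

Anulova, S. (1980). Markov times with given distribution for a Wiener process. \emph{Teoriya Veroyatnostei i ee Primeneniya} 25.

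Buonocore, A., A. Nobile, and L. Ricciardi (1987). A new integral equation for the evaluation of first-passage-time probability densities. \emph{Advances in Applied Probability} 19.

Caffarelli, L. (1977). The regularity of free boundaries in higher dimensions. \emph{Acta Mathematica} 139.

Chambers, C., Y. Masatlioglu, P. Natenzon, and C. Raymond (2026). Measuring choice difficulty. arXiv:2604.26761.

Drugowitsch, J., R. Moreno-Bote, A. Churchland, M. Shadlen, and A. Pouget (2012). The cost of accumulating evidence in perceptual decision making. \emph{Journal of Neuroscience} 32.

Echenique, F., A. Fallah, B. Huang, and M. Jordan (2026). Response time enhances alignment with heterogeneous preferences. arXiv:2605.06987.

Ekstr\"om, E., and J. Vaicenavicius (2015). Bayesian sequential testing of the drift of a Brownian motion. \emph{ESAIM: Probability and Statistics} 19.

Ferebee, B. (1983). An asymptotic expansion for one-sided Brownian exit densities. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 63.

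Friedman, A. (1964). \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall.

Friedman, A. (1976). Analyticity of the free boundary for the Stefan problem. \emph{Archive for Rational Mechanics and Analysis} 61.

Fudenberg, D., W. Newey, P. Strack, and T. Strzalecki (2020). Testing the drift-diffusion model. \emph{Proceedings of the National Academy of Sciences} 117.

Fudenberg, D., P. Strack, and T. Strzalecki (2018). Speed, accuracy, and the optimal timing of choices. \emph{American Economic Review} 108.

Gon\c{c}alves, D. (2024). Speed, accuracy, and complexity. arXiv:2403.11240.

Hadian Rasanan, A. H., L. Schumacher, M. Nunez, G. Weindel, and J. Rieskamp (2025). Non-decision time-informed collapsing threshold diffusion model. \emph{eLife} 14, RP109730.

Hawkins, G., B. Forstmann, E.-J. Wagenmakers, R. Ratcliff, and S. Brown (2015). Revisiting the evidence for collapsing boundaries and urgency signals in perceptual decision-making. \emph{Journal of Neuroscience} 35.

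Jones, M., and E. Dzhafarov (2014). Unfalsifiability and mutual translatability of major modeling schemes for choice reaction time. \emph{Psychological Review} 121.

Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.

Klump, A., and M. Savov (2023). Conditions for existence and uniqueness of the inverse first-passage time problem applicable for L\'evy processes and diffusions. arXiv:2305.10967.

Krylov, N. (1980). \emph{Controlled Diffusion Processes}. Springer.

Peskir, G., and A. Shiryaev (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser.

Ratcliff, R. (1978). A theory of memory retrieval. \emph{Psychological Review} 85.

Smith, P., R. Ratcliff, and G. McKoon (2014). The diffusion model is not a deterministic growth model. \emph{Psychological Review} 121.

Zelditch, S. (2009). Inverse spectral problem for analytic domains, II. \emph{Annals of Mathematics} 170.
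\par}

\appendix

\section{Proofs of the Main Results}\label{app:proofs}

Let $p(t,x):=(2\pi t)^{-1/2}e^{-x^2/2t}$ and
\[
h(t,x):=\int e^{\theta x-\theta^2t/2}\diff\nu(\theta).
\]
The function $h$ is holomorphic on $\{\operatorname{Re}t>-2\varepsilon\}\times\mathbb C$, and $h(t,X_t)$ is the density process of the law of $X$ with respect to Wiener measure. We identify the signs $\pm$ with $\pm1$. The letter $C$ denotes constants that may change between occurrences.

\subsection{Proof of Theorem~\ref{thm:exog}}

Write $d_\pm:=b_\pm(0)$, $\ell:=b_++b_-$, and $L:=\ell(0)=d_++d_-$. Until Step 5, all statements concern small $t>0$.

Let $\Lambda_m(t):=(m/t)\,p(t,m)$. An \emph{amplitude} is a real function on some interval $(0,\delta)$ with a bounded holomorphic extension to a sector $\{0<|t|<\delta,\ |\arg t|<\omega\}$, where $\omega\in(\pi/2,\pi)$. A \emph{wave of depth} $m>0$ is a function $\Lambda_mA$ with $A$ an amplitude. It is \emph{positive} if $A(0+)$ exists and is positive; this limit is its \emph{leading coefficient}. For positive waves $f,\tilde f$ of the same depth $m$ and an integer $k\ge0$, write
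\[
[\tilde f:f]_k=P\qquad\text{if}\qquad\log(\tilde f/f)(t)=P\,(t/m)^k+o(t^k)\ \text{ as }t\downarrow0.
\]
Lemmas~\ref{lem:sep}--\ref{lem:volt} in Appendix~\ref{app:lemmas} give the properties of waves that we need.

\paragraph{Step 1: The data are sums of waves.}
Under Wiener measure, let $T_{i,0}$ be the first time $X$ hits threshold $i\in\{+,-\}$, ignoring the other threshold. Let $T_{i,n+1}$ be the first time after $T_{i,n}$ that $X$ hits the opposite threshold. Thus $T_{i,n}$ occurs at threshold $(-1)^ni$. Denote its density by $\gamma_{i,n}$.

We use the following classical fact (Buonocore, Nobile, and Ricciardi 1987). If $b_j$ is $\mathcal C^2$ and $x<b_j(s)$, the first-passage time to $b_j$ of a Brownian motion started from $(s,x)$ has a continuous density $\gamma$, which satisfies
\begin{gather*}
\gamma(t)=\psi_j(t;s,x)-\int_s^t\psi_j(t;r,b_j(r))\gamma(r)\diff r,\\
\psi_j(t;s,x):=\Big(\frac{b_j(t)-x}{t-s}-b_j'(t)\Big)p(t-s,b_j(t)-x).
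\end{gather*}
With $b[s,t]:=(b(t)-b(s))/(t-s)$, we have $\psi_j(t;s,b_j(s))=(t-s)^{1/2}K_j(t,s)$, where
\[
K_j(t,s):=\frac{b_j[s,t]-b_j'(t)}{\sqrt{2\pi}\,(t-s)}\,e^{-(t-s)b_j[s,t]^2/2}
\]
is analytic at $(0,0)$. Apply this to $jX$ and use the strong Markov property. For $j=(-1)^ni$,
\begin{equation}\label{eq:volt}
\gamma_{i,n}(t)=\Psi_{i,n}(t)-\int_0^t(t-s)^{1/2}K_j(t,s)\gamma_{i,n}(s)\diff s,
\end{equation}
where
\begin{align}
\Psi_{j,0}(t)&=\Lambda_{d_j}(t)\,\frac{b_j(t)-tb_j'(t)}{d_j}\,e^{-(b_j(t)^2-d_j^2)/2t},\label{eq:psi0}\\
\Psi_{i,n+1}(t)&=\int_0^t\gamma_{i,n}(s)\,\psi_{-j}(t;s,-b_j(s))\diff s.\label{eq:psin}
\end{align}
Since $b_{-j}(t)+b_j(s)=\ell(t)-(t-s)b_j[s,t]$, the kernel in \eqref{eq:psin} equals $\Lambda_{\ell(t)}(t-s)J(t,s)$, with
\[
J(t,s):=\Big(1-(t-s)\frac{b_j[s,t]+b_{-j}'(t)}{\ell(t)}\Big)e^{\ell(t)b_j[s,t]-(t-s)b_j[s,t]^2/2}.
\]
This function is analytic at $(0,0)$, where it equals $e^{Lb_j'(0)}$. By Lemmas~\ref{lem:comp} and~\ref{lem:volt} and induction, $\gamma_{i,n}$ is a positive wave of depth $d_i+nL$. A step from depth $m$ at threshold $j$ to depth $m+L$ multiplies the leading coefficient by $\exp(-mb_j'(0)-(m+L)b_{-j}'(0))$. Two consecutive steps therefore multiply it by
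\begin{equation}\label{eq:lead}
e^{-2(m+L)\ell'(0)}=e^{-\sigma((m+2L)^2-m^2)},\qquad\sigma:=\ell'(0)/(2L).
\end{equation}

Let $E_i$ be the event that threshold $i$ is hit first. On $E_{-i}$ we have $T_{i,n}=T_{-i,n+1}$. Hence, under Wiener measure,
\[
\Prob(T_{i,n}\in\diff t,\,E_i)=\gamma_{i,n}(t)\diff t-\Prob(T_{-i,n+1}\in\diff t,\,E_{-i}).
\]
Set $H_j(t):=h(t,jb_j(t))$, which is positive and analytic on $[0,T)$, and define the positive waves $\varphi_{i,n}:=H_{(-1)^ni}\,\gamma_{i,n}$. Let $f_j$ be the density of $\tau$ on $\{\alpha=j\}$ in the model. Iterating the last display and changing measure gives, for every $n_0$ and almost every small $t$,
\begin{equation}\label{eq:expansion}
f_j=\sum_{n<n_0}(-1)^n\varphi_{(-1)^nj,\,n}+O\big(\varphi_{(-1)^{n_0}j,\,n_0}\big).
\end{equation}
The depths in this expansion increase strictly to infinity. By Lemma~\ref{lem:sep}, in any two such expansions of the same function, the waves of each depth have the same sum.

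\paragraph{Step 2: How waves depend on the model.}
Suppose that $\tilde d_\pm=d_\pm$ and that, for some $k\ge0$ and $j=\pm$,
\begin{equation}\label{eq:pert}
\tilde b_j-b_j=\beta_jt^{k+1}+O(t^{k+2}),\qquad\log(\tilde H_j/H_j)=\eta_jt^k+O(t^{k+1}).
\end{equation}
We claim that $P_{i,n}:=[\tilde\varphi_{i,n}:\varphi_{i,n}]_k$ exists and that, with $m=d_i+nL$ and $j=(-1)^ni$,
\begin{align}
P_{j,0}&=d_j^k(\eta_j-\beta_jd_j),\label{eq:P0}\\
P_{i,n+1}-P_{i,n}&=(m+L)^k\big(\eta_{-j}-\beta_{-j}(m+L)\big)-m^k(\eta_j+\beta_jm).\label{eq:Pn}
\end{align}

We have $\tilde K_j-K_j=O(t^{k-1})$ for $0<s<t$. By Lemma~\ref{lem:volt}, passing from $\Psi$ to $\gamma$ does not change $[\,\cdot:\cdot\,]_k$. Thus \eqref{eq:psi0} gives $[\tilde\gamma_{j,0}:\gamma_{j,0}]_k=-\beta_jd_j^{k+1}$.

Now suppose $[\tilde\gamma_{i,n}:\gamma_{i,n}]_k=P$. The ratio of the two models' integrands in \eqref{eq:psin} is $\exp(t^kY)$, where, with $u=s/t$ and uniformly in $u\in(0,1)$,
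\[
Y=P\Big(\frac um\Big)^k-\frac{L(\beta_ju^{k+1}+\beta_{-j})+O(t)}{1-u}+o(1).
\]
So $\tilde\Psi_{i,n+1}/\Psi_{i,n+1}$ is the mean of $\exp(t^kY)$ under the probability measure proportional to the first model's integrand. By Lemma~\ref{lem:comp}(2), $u\to m/(m+L)$ in probability and the exponential moments of $|Y|$ stay bounded. Hence $t^{-k}\log(\tilde\Psi_{i,n+1}/\Psi_{i,n+1})$ converges to the limit of $Y$, which gives
\[
[\tilde\gamma_{i,n+1}:\gamma_{i,n+1}]_k=P-\beta_jm^{k+1}-\beta_{-j}(m+L)^{k+1}.
\]
Multiplying waves of depth $m$ by $\tilde H_j$ and $H_j$ adds $\eta_jm^k$. This proves \eqref{eq:P0} and \eqref{eq:Pn}.

\paragraph{Step 3: What the data imply.}
In parts (2) and (3), name the alternatives so that $d_+<d_-$. In part (2), also relabel the second model so that $\tilde d_+\le\tilde d_-$. In all parts, translate the second model so that $\tilde b_+'(0)=b_+'(0)$. We show that $\tilde d_\pm=d_\pm$, that we may assume $\tilde H_+(0)=H_+(0)$, and that whenever \eqref{eq:pert} holds,
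\begin{equation}\label{eq:rel}
P_{-,0}=P_{+,0}=P_{+,1},\qquad\text{and, if }k\ge1,\quad P_{+,2n}=P_{+,2n+1}\ \text{ for all }n.
\end{equation}

\emph{Parts (1) and (2).} In part (1), \eqref{eq:expansion} gives $\tilde d_\pm=d_\pm$ and $\tilde\varphi_{i,n}=\varphi_{i,n}$ for all $i,n$. In part (2), the waves of $f_++f_-$ have distinct depths
\[
d_+<d_-<d_++L<d_-+L<\cdots,
\]
and the first two carry a plus sign. If $\tilde d_+=\tilde d_-$, the second depth in $\tilde f_++\tilde f_-$ would carry a minus sign. So $\tilde d_+<\tilde d_-$, and again $\tilde d_\pm=d_\pm$ and $\tilde\varphi_{i,n}=\varphi_{i,n}$. In both parts every $P_{i,n}$ is zero. The leading coefficient of $\varphi_{+,0}$ is $H_+(0)e^{-d_+b_+'(0)}$, so $\tilde H_+(0)=H_+(0)$.

\emph{Part (3).} The Laplace transforms of $N$ and $\tilde N$ are positive. Eliminating them gives
\begin{equation}\label{eq:cross}
f_+*\tilde f_-=\tilde f_+*f_-.
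\end{equation}
This identity is preserved if $\tilde H_+$ and $\tilde H_-$ are multiplied by a common constant. Until Step 5, we rescale them so that $\tilde H_+(0)=H_+(0)$.

By Lemma~\ref{lem:comp}, both sides of \eqref{eq:cross} have wave expansions, and depths add under convolution. The smallest depths agree, so $\tilde d_\pm=d_\pm+\Delta$ for some $\Delta$. On each side the next depth carries only minus signs. It exceeds the smallest by $2\min\{d_-,d_++\Delta\}$ on the left and by $2\min\{d_-+\Delta,d_+\}$ on the right. As $d_+<d_-$, these are equal only if $\Delta=0$.

Depth $L$ gives $\varphi_{+,0}*\tilde\varphi_{-,0}=\tilde\varphi_{+,0}*\varphi_{-,0}$, so $P_{-,0}=P_{+,0}$ by Lemma~\ref{lem:comp}(3). Modulo $L$, a convolution of two waves has depth $2d_+$ if both first indices are $+$, depth $2d_-$ if both are $-$, and depth $0$ otherwise. By \eqref{eq:expansion}, those that occur in \eqref{eq:cross} have, modulo $2L$, depths $2d_++L$, $2d_-+L$, and $L$ respectively. These three classes are distinct because $0<2d_+<L<2d_-<2L$. The first class gives, for every $n\ge0$,
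\[
\sum_{r=0}^n\big(\varphi_{+,2r}*\tilde\varphi_{+,2(n-r)+1}-\tilde\varphi_{+,2r}*\varphi_{+,2(n-r)+1}\big)=0.
\]
The case $n=0$ gives $P_{+,0}=P_{+,1}$.

Let $k\ge1$. By \eqref{eq:Pn}, there are polynomials $Q_0,Q_1$ with $P_{+,2r}=Q_0(d_++2rL)$ and $P_{+,2r+1}=Q_1(d_++(2r+1)L)$. The two factors in the $r$th summand have depths $(S-y_r)/2$ and $(S+y_r)/2$, where $S:=2d_++(2n+1)L$ and $y_r:=(2n+1-4r)L$. By \eqref{eq:lead}, the product of their leading coefficients is proportional, for fixed $n$, to $e^{-\sigma y_r^2/2}$. Divide the sum by $\Lambda_S(t)(t/S)^k$ and let $t\downarrow0$. Lemma~\ref{lem:comp}(3) gives
\begin{equation}\label{eq:theta}
\sum_{r=0}^ne^{-\sigma y_r^2/2}\Big[Q_1\Big(\frac{S+y_r}2\Big)-Q_0\Big(\frac{S-y_r}2\Big)\Big]=0\qquad\text{for all }n.
\end{equation}
There are three cases.

If $\sigma=0$, subtracting \eqref{eq:theta} for $n-1$ from \eqref{eq:theta} for $n$ gives $P_{+,2n}=P_{+,2n+1}$.

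If $\sigma<0$, the weight at $r=0$ exceeds every other weight by a factor of at least $e^{4|\sigma|L^2n}$, whereas the brackets grow polynomially in $n$. Hence $Q_1(d_++(2n+1)L)\to Q_0(d_+)$, so $Q_1$ is constant. Induction on $n$ in \eqref{eq:theta} shows that $Q_0$ equals the same constant.

If $\sigma>0$, normalise the weights to sum to one. As $n\to\infty$, all absolute moments of $y_r$ stay bounded. Since $y_r/L\equiv(-1)^n\pmod4$, the mean is $(-1)^n\bar y+o(1)$, where $\bar y$ is a positive multiple of
\[
\sum_{r\in\mathbb Z}(4r+1)z^{(4r+1)^2}=z\prod_{r\ge1}(1-z^{8r})^3>0,\qquad z:=e^{-\sigma L^2/2}.
\]
The equality is Jacobi's identity. Suppose that $D:=\max\{\deg Q_0,\deg Q_1\}\ge1$. The terms of order $S^D$ in \eqref{eq:theta} show that both polynomials have the same coefficient $q\ne0$ of degree $D$. The terms of order $S^{D-1}$ then give $q'+Dq(-1)^n\bar y\to0$, where $q'$ is the difference between their coefficients of degree $D-1$. This is impossible. So $Q_0$ and $Q_1$ are constant, and they are equal by \eqref{eq:theta}.

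In each case \eqref{eq:rel} holds.

\paragraph{Step 4: The Taylor coefficients agree.}
We show by induction on $k$ that \eqref{eq:pert} holds with $\beta_\pm=\eta_\pm=0$. It holds for $k=0$ with some coefficients, and if they vanish at order $k$, it holds at order $k+1$. By \eqref{eq:Pn}, the equality $P_{+,2n}=P_{+,2n+1}$ reads
\begin{equation}\label{eq:poly}
m^k(\eta_++\beta_+m)=(m+L)^k\big(\eta_--\beta_-(m+L)\big),\qquad m=d_++2nL.
\end{equation}

For $k=0$, our normalisations give $\beta_+=\eta_+=0$. Then \eqref{eq:rel} gives $\eta_-=\beta_-d_-$ and $\eta_-=\beta_-(d_++L)$, so $\beta_-=\eta_-=0$.

For $k\ge1$, \eqref{eq:poly} holds for infinitely many $m$ and is a polynomial identity. If $k\ge2$, then $m^k$ divides the linear factor on the right. That factor is therefore zero, and all four coefficients vanish. If $k=1$, both sides equal $\beta_+m(m+L)$, so $\eta_+=\beta_+L$, $\beta_-=-\beta_+$, and $\eta_-=-\beta_+L$. By \eqref{eq:P0}, $P_{+,0}=\beta_+d_+d_-=-P_{-,0}$. Hence \eqref{eq:rel} gives $\beta_+=0$, and again all four vanish.

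\paragraph{Step 5: Recovering $\nu$.}
Undo the rescaling. By analyticity, $\tilde b_\pm=b_\pm$ and $\tilde H_\pm=\lambda H_\pm$ on $[0,\min\{T,\tilde T\})$ for a constant $\lambda$. If $T<\tilde T$, the thresholds extend continuously to $[0,T]$ with a positive gap. Then $X$ stays between them until $T$ with positive probability, contradicting $\tau<T$. By symmetry, $T=\tilde T$. Thus $\tilde f_\pm=\lambda f_\pm$, and $\lambda=1$ because both laws have mass one.

On $\mathcal F^X_\tau$, the law of $X$ has density $h(\tau,X_\tau)\mathbf 1_{\{\tau<T\}}$ with respect to Wiener measure, so the two models agree on $\mathcal F^X_\tau$. Fix $t\in(0,T)$. The events $\{\tau>t,X_t\in\cdot\,\}$ belong to $\mathcal F^X_\tau$, so $h(t,\cdot)=\tilde h(t,\cdot)$ on $(-b_-(t),b_+(t))$. Uniqueness of Laplace transforms gives $\nu=\tilde\nu$. In part (3), dividing the Laplace transform of the recorded time by that of $\tau$ gives the law of $N$. \qed

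\subsection{Proof of Theorem~\ref{thm:analytic}}

Decrease $\varepsilon$ so that (A2) holds on $(-\varepsilon,\infty)$, and let $t>-\varepsilon$ throughout. Define $g$ and $\bar g$ as $h$, with $\diff\nu$ replaced by $w\diff\nu$ and $w^+\diff\nu$ respectively. Let
\[
M:=g/h,\qquad F:=ch,\qquad\mathcal L:=\partial_t+\tfrac12\partial_{xx}.
\]
The function $M(t,x)$ is the mean of $w$ under the posterior $\nu_{t,x}\propto e^{\theta x-\theta^2t/2}\nu$, and $M_x=\operatorname{Cov}_{\nu_{t,x}}(w,\theta)>0$. So $M(t,\cdot)$ maps $\R$ onto the open interval between the essential bounds of $w$, and $\{M=0\}$ is the graph of a smooth function of $t$.

Let $V(t,x)$ be the value of the problem with prior $\nu_{t,x}$ and cost $c(t+\cdot)$, and let $U:=hV$. Bounded stopping times suffice to define $V$, and
\begin{align}
U(t,x)&=\sup_\tau\E\Big[g^+(t+\tau,x+B_\tau)-\int_0^\tau F(t+s,x+B_s)\diff s\Big]\label{eq:U1}\\
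&=\sup_{\tau,\alpha}\int\Big(w(\theta)\Prob_\theta(\alpha=+)-\E_\theta\int_0^\tau c(t+s)\diff s\Big)e^{\theta x-\theta^2t/2}\diff\nu.\label{eq:U2}
\end{align}
In particular, $g^+\le U\le\bar g$. Relabelling the alternatives replaces $V$ by $V-M$ and $x$ by $-x$, so each statement about the lower threshold has a counterpart for the upper one.

Let $Q:=[t,t+1]\times[x-1,x+1]$. We have
\begin{equation}\label{eq:tail}
\sup\nolimits_Q\bar g\big/\inf\nolimits_Qh\to0\quad\text{as }x\to-\infty,\text{ locally uniformly in }t.
\end{equation}
Indeed, choose $\theta_1$ with $w(\theta_1)<0$ and $\nu([\theta_1-1,\theta_1])>0$. Then $he^{-\theta_1x}$ is bounded away from zero for $x\le0$, and $\bar ge^{-\theta_1x}\to0$ by dominated convergence.

\paragraph{Step 1: Convexity.}
Write $V(t,x)=\hat V(t,M(t,x))$. For a function $\phi(x)$, the ratio $\phi/h(t,\cdot)$ is a convex function of $M(t,\cdot)$ if and only if the determinant with rows $(h(t,x_i),g(t,x_i),\phi(x_i))$ is non-negative for all $x_1<x_2<x_3$. The Gaussian kernel is totally positive, and convolution with $p(t'-t,\cdot)$ maps $h(t',\cdot)$ and $g(t',\cdot)$ to $h(t,\cdot)$ and $g(t,\cdot)$. By the Cauchy--Binet formula (Karlin 1968), this convolution carries the property at time $t'$ to the property at time $t$. Taking maxima and subtracting multiples of $h$ also preserve it.

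The property therefore holds for \eqref{eq:U1} when $\tau$ is restricted to a finite grid. Refining and extending the grid shows that $\hat V(t,\cdot)$ is convex. By \eqref{eq:tail}, $\hat V(t,y)\to0$ at the left end of its domain, and likewise $\hat V(t,y)-y\to0$ at the right end. Hence $0\le\hat V_y\le1$.

\paragraph{Step 2: Regularity of the value.}
Let $t<t'$. Waiting until $t'$ and applying Jensen's inequality to the martingale $M(t,X_t)$ gives
\[
\hat V(t,y)\ge\hat V(t',y)-\int_t^{t'}c(s)\diff s.
\]
For the other direction, restrict \eqref{eq:U2} to rules with non-negative value at $(t,x)$, whose cost term is at most $\bar g(t,x)$. Use the same rules at $(t',x)$. Since $c(t'+s)\le e^{C(t'-t)}c(t+s)$, we obtain $U(t',x)\ge U(t,x)-C(t'-t)$ locally. Thus $U$ and $V$ are locally Lipschitz.

The general theory of optimal stopping (Peskir and Shiryaev 2006, Chs.~I and~III) now gives the following. The first exit time from the open set $\mathcal O:=\{V>M^+\}$ is the earliest optimal stopping time. It has finite mean because $\inf c>0$. In $\mathcal O$, $U$ is smooth and $\mathcal LU=F$. Everywhere, $\mathcal LU\le F$ in the sense of distributions.

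The last inequality bounds $U_{xx}$ from above locally. Step 1 gives $V_{xx}\ge-|M_{xx}|$, which bounds it from below. So $U_t$ and $U_{xx}$ are locally bounded and $U_x$ is continuous. Outside $\mathcal O$, $U$ equals $0$ or $g$. Hence
\begin{equation}\label{eq:pde}
\mathcal LU=F\mathbf 1_{\mathcal O}\quad\text{almost everywhere}.
\end{equation}
It\^o's formula applies to functions with this regularity (Krylov 1980, Sec.~2.10). Since $V\ge M^+$ is differentiable in $x$, we have $\{M=0\}\subset\mathcal O$. By Step 1, the sections of $\mathcal O$ are non-empty intervals $(-b_-(t),b_+(t))$.

\paragraph{Step 3: The thresholds are locally bounded.}
Suppose $(t,x)\in\mathcal O$, with $x$ so negative that $Q\subset\{M<0\}$, and let $F_0:=\inf_QF$. The function
\[
W(s,y):=U(s,y)-\tfrac12F_0\big((y-x)^2+s-t\big)
\]
satisfies $\mathcal LW\ge0$ in $\mathcal O\cap Q$ and $W(t,x)>0$, and $W\le0$ on $Q\setminus\mathcal O$. By the maximum principle, $W>0$ at some point with $|y-x|=1$ or $s=t+1$. Hence $\sup_Q\bar g\ge F_0/2$. By \eqref{eq:tail}, this bounds $x$ from below, locally uniformly in $t$.

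\paragraph{Step 4: The thresholds are locally Lipschitz.}
Let $\mu:=h_x/h$ and $\mathcal G:=\mathcal L+\mu\partial_x$. Then $\mathcal GV\le c$ almost everywhere, with equality in $\mathcal O$. As $\mu_x$ is a posterior variance, $\mathcal GV_x=-\mu_xV_x\le0$ in $\mathcal O$.

Fix $-\varepsilon<t_1<t_2$ and consider the bounded set $\mathcal D:=\mathcal O\cap\{M<0,\ t_1<t<t_2\}$. Convexity of $\hat V$ gives $V\le CV_x$ on $\overline{\mathcal D}$. For small $\delta$ of either sign, let
\[
V^\delta(t,x):=\big(V(t+\delta,x)-V(t,x)\big)/|\delta|.
\]
In $\mathcal D$ we have $|V^\delta|\le C$ and $\mathcal GV^\delta\le C$, uniformly in $\delta$. Put
\[
Z:=C_2V_x-C_1V+(t_2-t)V^\delta.
\]
For large $C_1$, $\mathcal GZ\le0$ in $\mathcal D$, whatever $C_2\ge0$. We next choose $C_2$, independently of $\delta$, so that $Z\ge0$ on each part of $\partial\mathcal D$ with $t>t_1$. Where $V=0$, this holds because $V^\delta\ge0$. Where $t=t_2$, it follows from $V\le CV_x$. Where $M=0$, it follows because $V$, and hence $V_x$, is bounded away from zero.

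It\^o's formula up to the exit time from $\mathcal D$ gives $Z\ge0$ in $\mathcal D$. Letting $\delta\to0$ from both sides gives $(t_2-t)|V_t|\le C_2V_x$. So, near the lower threshold, $V$ is locally non-decreasing in the directions $(\pm1,C)$. The boundary of $\{V=0\}$ is therefore a locally Lipschitz graph.

\paragraph{Step 5: An equation for the velocities.}
Fix a compact interval $I\subset(-\varepsilon,\infty)$ and $t_0\in I$. All constants below are uniform in $t_0\in I$. Reverse time by setting, for $s\in[-1,\delta]$ and small $\delta>0$,
\[
u(s,x):=U(t_0-s,x),\quad f(s,x):=F(t_0-s,x),\quad r_j(s):=jb_j(t_0-s),\quad v_j:=r_j'.
\]
It\^o's formula, \eqref{eq:pde}, and domination by the martingale $\bar g(t,B_t)$ give
\[
u(s,x)=\int p(s+1,x-y)u(-1,y)\diff y-\int_{-1}^s\int_{r_-(\rho)}^{r_+(\rho)}p(s-\rho,x-y)f(\rho,y)\diff y\diff\rho.
\]
By (A1), $u(-1,y)\le Ce^{y^2/(2+2\varepsilon)}$, so the first term is holomorphic for $s$ near $0$ and $x\in\mathbb C$.

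For $x$ outside $[r_-(s),r_+(s)]$, $u$ equals $0$ or $g(t_0-s,x)$. For such $x$, substitute $z=s-\rho$, apply $\partial_s\partial_x$, and let $x\to r_i(s)$. The limit is given by the jump relation: for bounded $\phi$ and at each Lebesgue point $s$ of $\phi$,
\[
\int_{-1}^sp_x(s-\rho,x-r_i(\rho))\phi(\rho)\diff\rho\ \longrightarrow\ -i\phi(s)+\int_{-1}^sp_x(s-\rho,r_i(s)-r_i(\rho))\phi(\rho)\diff\rho.
\]
To verify it, note that $-p_x(\cdot,d)=\Lambda_d$ is an approximate identity as $d\downarrow0$, that $p_x$ is odd in $d$, and that $|p_x(z,d+e)-p_x(z,d)|\le Cz^{-1/2}$ when $|e|\le Cz$. We obtain, for $i=\pm$ and almost every $s\in(0,\delta)$,
\begin{multline}\label{eq:velocity}
f(s,r_i(s))\,v_i(s)=G_i(s,r_i(s))+\int_{-1}^s\int_{r_-(\rho)}^{r_+(\rho)}p_x(s-\rho,r_i(s)-y)\,\partial_\rho f(\rho,y)\diff y\diff\rho\\
+\sum_{j=\pm}j\int_{-1}^sp_x(s-\rho,r_i(s)-r_j(\rho))\,f(\rho,r_j(\rho))\,v_j(\rho)\diff\rho.
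\end{multline}
Here $G_i$ collects the terms from time $-1$ and the exterior value of $u_{sx}$. It is holomorphic for $s$ near $0$ and $x\in\mathbb C$.

\paragraph{Step 6: Solving in complex time.}
Consider two spaces of $\mathbb C^2$-valued functions with the supremum norm: $L^\infty(0,\delta)$, and the bounded holomorphic functions on $\{0<|s|<\delta,\ |\arg s|<\pi/4\}$. For $v$ in either space, set $r_j(s):=r_j(0)+\int_0^sv_j$, keeping the true $r_j$ and $v_j$ on $[-1,0]$. Let $\Phi_i(v)(s)$ be the right-hand side of \eqref{eq:velocity} divided by $f(s,r_i(s))$. The integrals in $\rho$ run along $[-1,0]$ and then along the segment $[0,s]$, and those in $y$ run along straight segments. The map $\Phi$ takes holomorphic functions to holomorphic functions.

Let $R\ge1$ and $\|v\|\le4R$. Take $\delta$ so small that $R^2\delta\le1$, that $f$, $\partial_\rho f$, $1/f$, and $G_i$ are bounded independently of $R$ where they are evaluated, and that $r_+-r_-$ is bounded away from zero with argument at most $\pi/16$ in absolute value. Along the path, $z:=s-\rho$ satisfies $|\arg z|\le\pi/4$. On $[-1,0]$ it also satisfies $|z|\ge\max\{|s|,|\rho|\}$.

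Put $\hat\rho:=0$ on $[-1,0]$ and $\hat\rho:=\rho$ on $[0,s]$. Each spatial argument of $p_x$ in \eqref{eq:velocity} has the form $\xi+e$, where $e:=r_i(s)-r_i(\hat\rho)$ and $\xi:=r_i(\hat\rho)-y$ for some $y\in[r_-(\rho),r_+(\rho)]$. We have $|e|\le4R\min\{|s|,|z|\}$, so $|e|^2\le16|z|$. Also, $\xi$ is a real multiple of $r_+(\rho)-r_-(\rho)$, so $\operatorname{Re}(\xi^2/z)\ge\cos(3\pi/8)|\xi|^2/|z|$. Therefore
\[
|p_x(z,\xi+e)|\le C(|\xi|+|e|)\,|z|^{-3/2}\exp\big(-|\xi|^2/(C|z|)\big).
\]
This gives the following bounds, with $C$ independent of $R$.
\begin{itemize}
\item The integral in $y$ is at most $C|z|^{-1/2}$, so the double integral is at most $C$.
\item For $j\ne i$, either $|\xi|$ or $|z|$ is bounded away from zero, so the kernel is bounded. This term is at most $C(1+R\delta)$.
\item For $j=i$ on $[-1,0]$, we have $|\xi|\le C|\rho|$. This part is at most $C(1+R\sqrt\delta)$.
\item For $j=i$ on $[0,s]$, we have $\xi=0$. This part is at most $CR^2\sqrt\delta$.
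\end{itemize}
Thus $\|\Phi(v)\|\le C_0(1+R^2\sqrt\delta)$, with $C_0$ independent of $R$.

Choose $R$ larger than $2C_0$ and than the Lipschitz constant of the true thresholds. Then choose $\delta$ as above with $R^2\sqrt\delta\le1$. In each space, $\Phi$ maps the ball of radius $4R$ into the ball of radius $R$. For each $s$, $\Phi(v)(s)$ is holomorphic in $v$ along complex lines. By Cauchy's estimate, $\Phi$ is a contraction with constant $1/2$ on the closed ball of radius $2R$, where it has a unique fixed point.

The restriction of the holomorphic fixed point to $(0,\delta)$ is a fixed point in $L^\infty(0,\delta)$. By \eqref{eq:velocity}, so is the true velocity, and the two coincide. Hence $b_\pm$ are real-analytic on $(t_0-\delta,t_0)$. Since $\delta$ is uniform in $t_0\in I$ and $I$ is arbitrary, they are real-analytic on $(-\varepsilon,\infty)$. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:accuracy}}

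By Theorem~\ref{thm:analytic}, both problems generate analytic models. Theorem~\ref{thm:exog} gives $\tilde\nu=\nu$ and $\tilde b_\pm=b_\pm$ after the stated normalisations, except in the symmetric case of (2). In that case $b_+=b_-$ in both problems, and Corollary~\ref{cor:sym} applies because a symmetric prior is determined by the law of $|\theta|$.

If $\tilde c=\lambda c$, divide $\tilde w$ and $\tilde c$ by $\lambda$, which does not change behaviour. The two problems then have the same $F$ and the same continuation region. By \eqref{eq:pde}, $\mathcal L(U-\tilde U)=0$ on $(0,\infty)\times\R$, so $U-\tilde U$ is real-analytic in $x$. It vanishes for $x\le-b_-(t)$, and hence everywhere. For $x\ge b_+(t)$ this says that $g=\tilde g$. Uniqueness of Laplace transforms gives $w\diff\nu=\tilde w\diff\nu$.

In a symmetric problem $M(0,0)=0$, so $(0,0)\in\mathcal O$ and the decision-maker deliberates. The quantities in Corollary~\ref{cor:accuracy} are functions of $\nu$, $w/c$, and the thresholds. \qed

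\subsection{Proof of Proposition~\ref{prop:examples}}

Let $\theta=\mu$ with probability $p_0$ and $\theta=-\mu$ otherwise. Posterior log-odds are $\log(p_0/(1-p_0))+2\mu X_t$. Every pair of interior constant belief thresholds is optimal for some payoffs. To see this, take a solution of $2\mu^2q^2(1-q)^2W''(q)=c$ on $(0,1)$, and let the expected payoffs of the two alternatives be its tangents at the two thresholds. This solves the free-boundary problem that characterises the optimum (Peskir and Shiryaev 2006, Theorem~21.1). So, for any $\mu>0$, $d>0$, and $p_0\in(0,1)$, there is a problem with $b_+=b_-\equiv d$. In it,
\[
\E[e^{-\lambda\tau}]=\frac{\cosh(\mu d)}{\cosh(d\sqrt{2\lambda+\mu^2})}=\prod_{n\ge0}\frac{a_n}{a_n+\lambda},\qquad a_n:=\frac{\mu^2}2+\frac{(2n+1)^2\pi^2}{8d^2}.
\]
This does not depend on $p_0$, whereas $\kappa$ does, which proves (1).

For (2), take $p_0=1/2$, so that $\alpha$ is a fair coin independent of $\tau$. For $\tilde a>a$,
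\[
\frac a{a+\lambda}=\frac{\tilde a}{\tilde a+\lambda}\Big(\frac a{\tilde a}+\Big(1-\frac a{\tilde a}\Big)\frac a{a+\lambda}\Big),
\]
and the last factor is the Laplace transform of a non-negative variable with mean at most $1/a$. Apply this to each $a_n$. For $\tilde\mu>\mu$, it follows that $\tau$ has the law of $\tilde\tau+\tilde N$ for a non-decision time $\tilde N$. Take $N=0$. \qed

\subsection{Proof of Proposition~\ref{prop:subsidy}}

If the decision-maker deliberates at subsidy $s$, then $w+s$ satisfies (A1). The value $V^s$ is non-decreasing in $s$ and $V^s-M-s$ is non-increasing. So $b_-^s$ is non-decreasing in $s$ and $b_+^s$ is non-increasing. If $s<s'$ were both balanced, we would therefore have $b_-^s(0)=b_-^{s'}(0)$.

For small $\delta$, the region $\{0\le t\le\delta,\ 0<x+b_-^s(t)<\delta\}$ would then lie in both continuation regions. There $D:=U^{s'}-U^s$ satisfies $\mathcal LD=0$. It is also positive: the rule that is optimal at $s$ has positive value, so it chooses $+$ with positive probability and earns strictly more at $s'$. At $(0,-b_-^s(0))$ we have $D=0$, so the parabolic Hopf lemma gives $D_x>0$ at that point. But $U_x^s$ and $U_x^{s'}$ are continuous and both vanish there, a contradiction.

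In a symmetric problem, $s=0$ is balanced. For small $|s|$ we have $V^s(0,0)\ge V(0,0)-|s|>s^+$, so the decision-maker deliberates. \qed

\section{Technical Lemmas}\label{app:lemmas}

The first lemma is a form of Watson's classical uniqueness principle for functions on wide sectors.

\begin{lemma}\label{lem:sep}
Let $f_1,\dots,f_n$ be waves of depths $m_1<\dots<m_n<m$. If $\sum_if_i=O(\Lambda_m)$ as $t\downarrow0$, then every $f_i$ vanishes near zero.
\end{lemma}

\begin{proof}
The amplitude $A$ of $f_1$ is $O(e^{-\eta/t})$ on the positive axis for some $\eta>0$. Take $\omega>\pi/2$ smaller than the half-angle of its sector. For large $R$, the function
\[
\Theta(\zeta):=A\big(1/(R+\zeta^{2\omega/\pi})\big)
\]
is bounded and continuous on $\{\operatorname{Re}\zeta\ge0\}$ and holomorphic inside. Since $2\omega/\pi>1$, for each $a>0$ the function $e^{a\zeta}\Theta(\zeta)$ is bounded on the positive axis. It is also bounded on the imaginary axis and of exponential type. The Phragm\'en--Lindel\"of theorem bounds it in each quadrant, and then bounds it on the half-plane by $\sup|\Theta|$. Letting $a\to\infty$ gives $\Theta=0$, so $f_1=0$. Repeat for $f_2,\dots,f_n$.
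\end{proof}

\begin{lemma}\label{lem:comp}
Let $m>0$ and let $A_1,A_2$ be amplitudes. Let $\ell$ be real-analytic at $0$ with $L:=\ell(0)>0$, and let $J$ be real-analytic at $(0,0)$. Define
\[
\Psi(t):=\int_0^t\Lambda_m(s)\Lambda_{\ell(t)}(t-s)A_1(s)A_2(t-s)J(t,s)\diff s.
\]
\begin{enumerate}
\item[(1)] $\Psi$ is a wave of depth $m+L$.
\item[(2)] If $A_1(0+)$, $A_2(0+)$, and $J(0,0)$ are positive, then $\Psi$ is positive, and its leading coefficient is their product times $e^{-(m+L)\ell'(0)}$. Under the probability measure on $(0,t)$ proportional to the integrand, as $t\downarrow0$, $s/t\to m/(m+L)$ in probability and $\E[e^{Ct/(t-s)}]$ stays bounded for every $C$.
\item[(3)] The convolution of positive waves is a positive wave. Depths add and leading coefficients multiply. If $[\tilde f_i:f_i]_k=P_i$ for $i=1,2$, then $[\tilde f_1*\tilde f_2:f_1*f_2]_k=P_1+P_2$.
\end{enumerate}
\end{lemma}

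\begin{proof}
Write $\ell=\ell(t)$ and substitute
\[
s=\frac t{1+\rho},\qquad\rho=\frac\ell m\big(q+\sqrt{1+q^2}\big)^2,\qquad q\in\R.
\]
Then $m^2/s+\ell^2/(t-s)=((m+\ell)^2+4m\ell q^2)/t$, and
\[
\frac{|\diff s|}{(s(t-s))^{3/2}}=\frac{\rho^{1/2}+\rho^{-1/2}}{t^2}\,\frac{2\diff q}{\sqrt{1+q^2}}.
\]
Hence
\begin{equation}\label{eq:gauss}
\frac{\Psi(t)}{\Lambda_{m+\ell}(t)}=\sqrt{\frac{2m\ell}{\pi t}}\int_\R e^{-2m\ell q^2/t}\Big(1+\frac{\ell-m}{\ell+m}\,\frac q{\sqrt{1+q^2}}\Big)A_1(s)A_2(t-s)J(t,s)\diff q.
\end{equation}
The ratio $\Lambda_{m+\ell(t)}(t)/\Lambda_{m+L}(t)$ is holomorphic at $0$, with value $e^{-(m+L)\ell'(0)}$.

For (1), put $q=t^\iota x$ with $x\in\R$ and a small constant $\iota>0$. Let $t$ be complex with $|\arg t|<\pi/2+\iota$, and with $|t|$ so small that $|\arg\ell(t)|<\iota$. Then $|\arg(\ell t^{2\iota-1})|<\pi/2-\iota$. The Gaussian factor in \eqref{eq:gauss}, with its prefactor and Jacobian, therefore has an absolute integral in $x$ that is bounded uniformly in $t$.

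For $x>0$ we have $|\arg q|<2\iota$. So $q/\sqrt{1+q^2}$ is bounded and $|\arg(q+\sqrt{1+q^2})|<2\iota$. Replacing $x$ by $-x$ inverts $q+\sqrt{1+q^2}$. Thus $|\arg\rho|<5\iota$ for all $x$. Both $s=t/(1+\rho)$ and $t-s=t/(1+1/\rho)$ then have modulus at most $|t|$ and argument less than $\pi/2+6\iota$ in absolute value. For small $\iota$ they lie in the sectors of $A_1$ and $A_2$. Hence the right-hand side of \eqref{eq:gauss} is an amplitude.

For (2), take $t$ real. By \eqref{eq:gauss}, $q$ has a density bounded by $Ct^{-1/2}e^{-q^2/(Ct)}$. So $q\to0$ in probability, and at $q=0$ we have $s/t=m/(m+\ell)$. The moment bound follows from $t/(t-s)=1+1/\rho\le C(1+q^2)$. The leading coefficient is read from \eqref{eq:gauss}.

For (3), take $\ell\equiv L$ and $J\equiv1$. The ratio $(\tilde f_1*\tilde f_2)/(f_1*f_2)$ is the mean of
\[
\exp\big(P_1(s/m)^k+P_2((t-s)/L)^k+o(t^k)\big)
\]
under the measure in (2). Both $s/(mt)$ and $(t-s)/(Lt)$ are bounded and tend to $1/(m+L)$ in probability.
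\end{proof}

\begin{lemma}\label{lem:volt}
Let $\Psi$ be a positive wave of depth $m$ and let $K$ be real-analytic at $(0,0)$. Near zero, the equation
\[
\gamma(t)=\Psi(t)-\int_0^t(t-s)^{1/2}K(t,s)\gamma(s)\diff s
\]
has a unique integrable solution. It is a positive wave with the same depth and leading coefficient as $\Psi$. If $(\tilde\Psi,\tilde K)$ is a second such pair, with $[\tilde\Psi:\Psi]_k=P$ and $\tilde K-K=O(t^{k-1})$ for $0<s<t$, then $[\tilde\gamma:\gamma]_k=P$.
\end{lemma}

\begin{proof}
Uniqueness follows from Gronwall's inequality. Write $\Psi=\Lambda_mA_0$ and $\gamma=\Lambda_mA$, and substitute $1/s=1/t+r$. The equation becomes $A=A_0-\mathcal KA$, where
\[
(\mathcal KA)(t):=t^2\int_0^\infty r^{1/2}e^{-m^2r/2}\,sK(t,s)A(s)\diff r,\qquad s=\frac t{1+tr}.
\]
Let $\omega$ be the half-angle of the sector of $A_0$, and let $\Omega:=\{t:|\arg(1/t-R)|<\omega\}$. This domain is invariant under $t\mapsto t/(1+tr)$. On it, $|\arg t|<\omega$ and $|t|\le1/(R\sin\omega)$. For large $R$, $\mathcal K$ is therefore a contraction on the bounded holomorphic functions on $\Omega$. As $\Omega$ contains a sector at zero of half-angle greater than $\pi/2$, the solution $A=\sum_n(-\mathcal K)^nA_0$ is an amplitude. On the positive axis, $A=A_0+O(t^3)$.

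For the comparison, on the positive axis,
\[
\tilde A-A=(\tilde A_0-A_0)-\mathcal K(\tilde A-A)-(\tilde{\mathcal K}-\mathcal K)\tilde A.
\]
The three terms are $O(t^k)$, $O(t^3\sup_{(0,t)}|\tilde A-A|)$, and $O(t^{k+2})$. Hence $\tilde A-A=O(t^k)$, and then $\tilde A-A=\tilde A_0-A_0+O(t^{k+2})$. Dividing by $A=A_0+O(t^3)$ gives $\tilde A/A=\tilde A_0/A_0+o(t^k)$.
\end{proof}

\end{document}
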